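# Entropy bounds without symmetry: the Penrose inequality in massive gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy relations give Penrose-like entropy bounds in massive gravity, but only for explicit spherical black holes. We prove a bound that needs no explicit solution and no spatial symmetry. In massive gravity with the quadratic graviton potential and $\Lambda=0$, the total entropy of any time-symmetric configuration of black holes is at most that of the spherical black hole of the same mass. The result holds on spin slices in spacetime dimensions four to eight, and only the spherical solution saturates it. It requires the graviton coupling $c_2\le0$, and we construct counterexamples for every $c_2>0$. We also extend the known bound on the event horizon entropy of the four dimensional dS black hole to stable horizons in dynamical spacetimes.

## 1. Introduction

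The laws of black hole mechanics turn statements about horizon area into statements about entropy [1]. For black holes with several horizons, products and sums of the entropies are often independent of the mass [2,3], and these relations restrict the entropy of each horizon [4]. Liu, Meng, Xu and Zhu [5] applied this idea to massive gravity, Einstein-dilaton gravity and Horava-Lifshitz gravity, and interpreted the resulting bounds as geometrical inequalities of Penrose type. Their derivation uses the roots of a known metric function. It therefore says nothing about a black hole that is distorted, surrounded by matter, or accompanied by other black holes.

In Einstein gravity much more is known. The Penrose inequality for time-symmetric data was proved by Huisken and Ilmanen [6] and Bray [7] in four spacetime dimensions, by Bray and Lee [8] up to eight, and recently by Bi and Zhu [9] in all dimensions. Spacetime and AdS versions have been announced in [10]. These theorems do not cover the black holes of massive gravity [11–13], whose spatial slices approach a curved cone and whose constraint involves the reference metric. We know of no earlier Penrose inequality without symmetry for them.

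Here we prove such an inequality, with its equality case and the exact sign condition on the coupling. We follow Bray's conformal flow [7], with two new ingredients. The first is a connection carrying a fixed fraction of the curvature of the reference metric. It allows Witten's argument [14] to run on the cone, by a curvature estimate of the kind used by Llarull and Listing [15]. The second is an energy estimate that replaces the proof in [7–9] that the flow converges.

In section 2 we recall the spherical solutions, state the main result and give the failed examples. Section 3 bounds the capacity of the horizon by the mass. Section 4 proves the entropy bound, and section 5 treats the dS black hole.

## 2. Entropy relations and bounds in massive gravity

### 2.1 Spherical black holes

In $n+2$ dimensions the action is [12]
$$
I=\frac1{16\pi}\int d^{n+2}x\sqrt{-g}\,\Big[R-2\Lambda+m^2\sum_i c_iU_i\Big].
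$$
The reference metric is $c_0^2\,\phi^*\gamma$, where $\gamma$ is the metric of the unit sphere $S^n$ and $\phi$ is the Stückelberg map to $S^n$. Let $\lambda_i\ge 0$ be the singular values of $d\phi$. We keep the quadratic potential, so $c_1=c_3=c_4=0$, and write
$$
U_2=c_0^2\,\mathcal U,\qquad \mathcal U=\sum_{i\ne j}\lambda_i\lambda_j,\qquad \beta=-m^2c_0^2c_2<1,\qquad \tau=\sqrt{1-\beta}.
$$
For $n=2$ and $\beta>0$ this is also the action of a cloud of strings [16].

In the spherical solution $\phi$ is the angular projection, and the metric function is [13]
$$
f(r)=\tau^2-\frac{16\pi M}{nV_nr^{n-1}}-\frac{2\Lambda r^2}{n(n+1)},\tag{1}
$$
where $V_n$ is the area of $S^n$. The dS black hole of [5] has $n=2$, $\Lambda=3/\ell^2$ and $\tau^2=3a^2$. Its event, cosmological and virtual horizons obey
$$
S_E+S_C+S_V=6\pi a^2\ell^2,\qquad S_ES_C+S_ES_V+S_CS_V=9\pi^2a^4\ell^4 .
$$
These relations give
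$$
S_E\le\pi a^2\ell^2,\tag{2}
$$
where we have restored a factor $\pi$ omitted in [5].

Until section 5 we take $\Lambda=0$. The static slice of (1) is then
$$
g=\Big(1+\frac{\rho_h^{n-1}}{\rho^{n-1}}\Big)^{\frac4{n-1}}g_0,\qquad g_0=d\rho^2+\tau^2\rho^2\gamma,\qquad\rho\ge\rho_h .\tag{3}
$$
We use the abbreviations $q=2n/(n-1)$ and $\omega=\tau^nV_n$.

### 2.2 Black holes without symmetry

On a time-symmetric slice with matter density $\varrho$, the Hamiltonian constraint is $R=\beta\,\mathcal U+16\pi\varrho$. From now on $R$ is the scalar curvature of the slice.

Let $(X,g)$ be a connected, complete, smooth spin manifold of dimension $n+1$ with nonempty compact boundary, and let $\phi:X\to S^n$ be smooth. For $n=2$ the spin condition is just orientability. We call the data *admissible* if the following hold.

* **(A1)** $R\ge\beta\,\mathcal U$.
* **(A2)** The boundary has mean curvature $H\le0$ for the normal $\nu$ pointing into $X$.
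* **(A3)** Outside a compact set, $X=(\rho_0,\infty)\times S^n$, the map $\phi$ is the projection, and $k=g-g_0$ is $O_2(\rho^{-\delta})$ for some $\delta>(n-1)/2$. The following limit, computed with $g_0$, exists:
$$
\mu=\frac1q\lim_{\rho\to\infty}\int_{S_\rho}(\operatorname{div}k-d\operatorname{tr}k)(\partial_\rho)\,dA .\tag{4}
$$

The notation $O_2$ includes two derivatives, each decaying faster by one power of $\rho$. The mass is $M=\tau q\mu/16\pi$. For (3) one finds $\mu=2(n-1)\omega\rho_h^{n-1}$, and $M$ is the parameter in (1).

Glue a collar behind $\partial X$. An *enclosure* is a bounded set of finite perimeter containing the collar. Let $A$ be the least boundary area of an enclosure, and put $S=A/4$. If $\partial X$ is an outermost minimal surface, then $S$ is the total entropy of its components.

**Theorem 1.** *Let $2\le n\le6$ and $0\le\beta<1$. All admissible data have $M>0$ and*
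$$
S\le\frac{V_n}{4}\left(\frac{16\pi M}{nV_n(1-\beta)}\right)^{\frac n{n-1}}.\tag{5}
$$
*The spherical black holes (3) give equality. Conversely, if equality holds, the region outside the outermost least-area enclosure is isometric to (3), and for $\beta>0$ the map $\phi$ is its angular projection. For every $\beta<0$ there are admissible vacuum data violating (5).*

In four dimensions, with the parameter $a$ of [5], the bound is
$$
S\le\frac{4\pi M^2}{9a^4},
$$
and it holds for all admissible data exactly when $3a^2\le1$. The case $\beta=0$ of (5) is the inequality of [7,8]. In terms of $\mu$, the bound reads
$$
\mu\ge\frac{n-1}2\,\omega^{1/n}A^{(n-1)/n}.\tag{6}
$$

The proof rests on the fact that $\mathcal U$ has the same conformal weight as $R$. Let $u>0$ satisfy $u-u_\infty=O_2(\rho^{-\delta'})$, with $u_\infty>0$ and $\delta'>(n-1)/2$, and let it have flux $\Phi=-\lim\int_{S_\rho}\partial_\nu u$. Keep $\phi$ fixed and put $g_u=u^{4/(n-1)}g$. Areas acquire the weight $u^q$, and
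$$
\begin{aligned}
R_u-\beta\,\mathcal U_u&=u^{-\frac{n+3}{n-1}}\big(-2q\Delta u+(R-\beta\,\mathcal U)u\big),\\
H_u&=u^{-\frac{n+1}{n-1}}\big(Hu+q\,\partial_\nu u\big),\\
\mu_u&=u_\infty^2\,\mu+2u_\infty\Phi .
\end{aligned}\tag{7}
$$
The last line follows from (4) after the rescaling $\rho\to u_\infty^{2/(n-1)}\rho$.

In particular there are many non-spherical vacuum data. For example, start from (3), take $u$ to be $1$ plus a sum of Neumann Green functions, and remove small balls around the poles.

For a smooth enclosure $\Omega$, its *potential* $h$ equals $1$ on $\Omega$, is harmonic outside, and tends to $0$. The barriers $\rho^{-\delta'}$ give $h=O_2(\rho^{-\delta'})$ for every $\delta'<n-1$. The *capacity* $\mathcal C=\int|\nabla h|^2>0$ equals the flux of $h$.

### Failed examples

We first prove the last assertion of Theorem 1. Let $\beta<0$, start from (3), and replace $\phi$ by
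$$
\phi_\epsilon(\rho,x)=\exp\big(\epsilon\chi(\rho)L\big)x,
$$
where $L\neq0$ generates a rotation and $\chi\not\equiv0$ is a bump function supported outside the horizon. In terms of the area radius $r$, the nonzero singular values become $r^{-1}(\sqrt{1+\epsilon^2b},1,\dots,1)$. Here $b\ge0$ is smooth, compactly supported and not identically zero. Hence
$$
\sigma:=R-\beta\,\mathcal U(\phi_\epsilon)=2(n-1)|\beta|\,r^{-2}\big(\sqrt{1+\epsilon^2b}-1\big)\ge0 .
$$
Solve $2q\Delta u=\sigma u$ with $u=1$ on the horizon and at infinity. Then $0<u\le1$, so by (7) the pair $(g_u,\phi_\epsilon)$ is admissible and satisfies the vacuum constraint. Green's formula gives, for some $c>0$ and small $\epsilon$,
$$
\mu_u=\mu-\frac1q\int\sigma u(1-h)\le\mu-c\epsilon^2,
$$
where $h$ is the potential of the horizon.

Let $d$ be the smaller of $1$ and the distance to the horizon $r=r_h$. We have $1-u\le C\epsilon^2d$ and $(r/r_h)^n\ge1+c'd^2$ with $c'>0$. Radial projection maps the boundary of any enclosure onto the horizon and multiplies areas by at most $(r_h/r)^n$. Therefore
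$$
A_u\ge A\min_{0\le d\le1}(1+c'd^2)(1-C\epsilon^2d)^q\ge A(1-C'\epsilon^4).
$$
Since (3) saturates (6), these data violate (6) for small $\epsilon$.

## 3. Mass and capacity

From here on $0\le\beta<1$.

**Lemma 2.** *For admissible data, the capacity of $\partial X$ satisfies $\mathcal C\le\mu$.*

For $\beta=0$ this is Bray's mass-capacity inequality [7]. The pair of spinors used below plays the role of his doubling of $X$.

### 3.1 A connection built from the reference metric

Let $W$ be the dual of the spinor module of $\mathbb R^{n+1}$, with skew-Hermitian Clifford action $\Gamma$ given by transposition. On the trivial bundle $X\times W$ define the unitary connection
$$
\nabla^W=d-\frac{1-\tau}{2}\,\Gamma(\phi)\Gamma(d\phi).\tag{8}
$$
We have $\Gamma(\phi)^2=-1$, and $\Gamma(\phi)$ anticommutes with $\Gamma(d\phi)$. So $d+t\,\Gamma(\phi)\Gamma(d\phi)$ has curvature $t(1+t)\,\Gamma(d\phi)\wedge\Gamma(d\phi)$. For $t=-(1-\tau)/2$ the coefficient is $-\beta/4$.

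At a given point choose orthonormal bases $e_i$ of $TX$ and $\varepsilon_i$ of $\mathbb R^{n+1}$ with $d\phi(e_i)=\lambda_i\varepsilon_i$. The curvature of (8) is
$$
F(e_i,e_j)=-\frac\beta2\lambda_i\lambda_j\,\Gamma(\varepsilon_i)\Gamma(\varepsilon_j),\qquad i\ne j.
$$
Let $D$ be the Dirac operator on spinors twisted by $W$. The Lichnerowicz formula becomes $D^2=\nabla^*\nabla+\mathcal R$, with
$$
\mathcal R=\frac14(R-\beta\,\mathcal U)+\frac\beta2\sum_{i<j}\lambda_i\lambda_j(1-J_{ij}),\qquad J_{ij}=e_i\!\cdot e_j\!\cdot\otimes\,\Gamma(\varepsilon_i)\Gamma(\varepsilon_j).\tag{9}
$$
Each $J_{ij}$ is a Hermitian involution, so $\mathcal R\ge0$.

The choice (8) also gives a parallel section on the cone. Along a hypersurface with unit normal $\nu$, the spin connection is the intrinsic one plus $\frac12\nu\cdot\nabla_Y\nu\,\cdot$. On the spheres of $g_0$ this extra term is $\tau$ times its Euclidean value. In the Euclidean trivialization, the spin connection of $g_0$ is thus $d-\frac{1-\tau}2\,\phi\cdot d\phi\,\cdot$, whose dual is (8). The twisted bundle on the cone is therefore the endomorphism bundle of the spinor bundle, and the normalized identity $\psi_0$ is parallel.

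Transfer $\psi_0$ to the metric $g$ by the usual symmetric change of frame, and cut it off so that it vanishes near $\partial X$. Then $\nabla\psi_0=O(\rho^{-\delta-1})$, which is square integrable.

### 3.2 Two harmonic spinors

On any hypersurface
$$
\nabla_\nu+\nu\cdot D=\mathcal D-\tfrac12H,\tag{10}
$$
where $\mathcal D$ is tangential, formally self-adjoint, and anticommutes with $\nu\,\cdot$. Impose on $\partial X$ one of the two conditions $i\nu\cdot\xi=\pm\xi$. Then $\langle\mathcal D\xi,\xi\rangle=0$, and for compactly supported $\xi$,
$$
\|D\xi\|^2=\|\nabla\xi\|^2+\int\langle\mathcal R\xi,\xi\rangle-\frac12\int_{\partial X}H|\xi|^2\ \ge\ \|\nabla\xi\|^2\ \ge\ C^{-1}\|\xi/\rho\|^2 .\tag{11}
$$
The last step is Hardy's inequality, with $\rho$ extended to a positive function on $X$.

So $D$ has closed range in $L^2$ on the completion of these sections. The two boundary conditions are elliptic and adjoint to each other [17]. An $L^2$ section orthogonal to the range is therefore smooth and harmonic, and it obeys the opposite condition. Applying (11) to its cut-offs shows that it vanishes. We obtain smooth solutions
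$$
\psi_\pm=\psi_0+\xi_\pm,\qquad D\psi_\pm=0,\qquad i\nu\cdot\psi_\pm=\pm\psi_\pm\ \text{ on }\partial X .
$$
Since $\xi_\pm/\rho\in L^2$, elliptic estimates on large annuli give
$$
\xi_\pm=o(\rho^{-(n-1)/2}),\qquad\nabla\xi_\pm=o(\rho^{-(n+1)/2}).\tag{12}
$$

Put $\psi_1=\frac12(\psi_++\psi_-)$ and $\psi_2=\frac12(\psi_+-\psi_-)$. On $\partial X$ we have $\psi_2=i\nu\cdot\psi_1$. Together with (10) this gives
$$
|\psi_1|=|\psi_2|,\qquad \partial_\nu\big(|\psi_1|^2+|\psi_2|^2\big)=-H\big(|\psi_1|^2+|\psi_2|^2\big)\ge0 .\tag{13}
$$
At infinity $|\psi_1|\to1$, $|\psi_2|\to0$, and
$$
\lim_{\rho\to\infty}\int_{S_\rho}\tfrac12\partial_\nu|\psi_1|^2=\lim_{\rho\to\infty}\int_{S_\rho}\operatorname{Re}\big\langle(\nabla_\nu+\nu\cdot D)\psi_0,\psi_0\big\rangle=\frac{q\mu}4 .\tag{14}
$$
The first equality uses (12) and the self-adjointness in (10). The second is Witten's boundary calculation [14,18]. That calculation involves only the difference of the spin connections of $g$ and $g_0$, acting on a parallel section. It applies unchanged here, because (8) does not depend on the metric.

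### 3.3 Proof of Lemma 2

Let $\psi$ be harmonic. Where $\psi\neq0$, put $Z=\nabla\log|\psi|$. Expanding the square gives the refined Kato identity [19]
$$
|\nabla\psi|^2-\frac{n+1}n\big|\nabla|\psi|\big|^2=\sum_i\Big|\nabla_i\psi-\frac{n+1}nZ_i\psi-\frac1n\,e_i\cdot Z\cdot\psi\Big|^2 .\tag{15}
$$
Let $p=2/q=(n-1)/n$, and for $\kappa>0$ let $y_a=(|\psi_a|^2+\kappa^2)^{p/2}$, $a=1,2$. Since $2-p=(n+1)/n$, equations (9) and (15) give
$$
\Delta y_a\ge p\,(|\psi_a|^2+\kappa^2)^{\frac p2-1}\Big(|\nabla\psi_a|^2-\frac{n+1}n\big|\nabla|\psi_a|\big|^2+\langle\mathcal R\psi_a,\psi_a\rangle\Big)\ge0 .\tag{16}
$$

Let $h$ be the potential of $\partial X$, and put $w_1=1-h/2$ and $w_2=h/2$. Apply Green's formula to the pairs $(w_a,y_a)$ and add. On $\partial X$ we have $w_1=w_2=\frac12$, $y_1=y_2$ and $\partial_\nu(w_1+w_2)=0$. Using (12) and (14) at infinity, we obtain
$$
\sum_a\int_Xw_a\Delta y_a+\frac12\int_{\partial X}\partial_\nu(y_1+y_2)=\frac\mu2(1+\kappa^2)^{\frac p2-1}-\frac{\mathcal C}2\Big((1+\kappa^2)^{\frac p2}-\kappa^p\Big).\tag{17}
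$$
The left side is nonnegative by (13) and (16). Letting $\kappa\to0$ gives $\mu\ge\mathcal C$. ∎

## 4. Entropy bounds

We need the standard facts about least-area enclosures of a smooth obstacle with $H\le0$, for $n\le6$ [6, Theorem 1.3; 7,8]. They exist and lie in a fixed compact set, since large spheres are mean convex. The union of two of them is again one, so there is an outermost one, and its exterior is connected. Its boundary is $C^{1,1}$ and is minimal away from the obstacle. On the contact set its mean curvature is nonnegative by minimality and nonpositive by assumption. The whole boundary is therefore smooth and minimal.

Let $\Omega_0$ be the outermost least-area enclosure. Replacing $X$ by its exterior changes neither $\mu$ nor $A$, so we do this.

### 4.1 The discrete conformal flow

We use Bray's discrete scheme [7], but never pass to a continuous flow. Fix $T>0$ and an integer $N\ge T$, and set $\epsilon=T/N$ and $\theta=e^{-\epsilon}$.

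Start with $u_0=1$. Given $\Omega_j$, with boundary $\Sigma_j$, let $h_j$ and $\mathcal C_j$ be its potential and capacity in the original metric $g$. Define
$$
u_{j+1}=u_j-(1-\theta)\theta^j(1-h_j),\qquad\text{so that}\qquad u_j=\theta^j+(1-\theta)\sum_{i<j}\theta^ih_i .\tag{18}
$$
Let $\Omega_{j+1}$ be the outermost least-area enclosure of $\Omega_j$ in the metric $g_{j+1}=u_{j+1}^{4/(n-1)}g$.

This is well defined. The ratio $u_{j+1}/u_j$ equals $1$ on $\Omega_j$ and is smaller outside, so by (7) the obstacle $\Sigma_j$ has $H\le0$ in $g_{j+1}$. Moreover $u_j$ is harmonic outside $\Omega_j$, so the exterior of $\Omega_j$ is admissible in $g_j$. Note that $\theta^j\le u_j\le1$, and that Green's formula gives
$$
\int\nabla h_i\cdot\nabla h_j=\mathcal C_{\min(i,j)} .\tag{19}
$$
Write $P_j(G)=\int_{\partial G}u_j^q\,dA$ and $A_j=P_j(\Omega_j)$. Then $A_{j+1}\le A_j\le A_0=A$.

**Lemma 3.** *Every enclosure $G$ has $P_j(G)\ge A_j$. Moreover*
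$$
\int|\nabla u_N|^2\le\mu\big(T+\tfrac12\big),\qquad A-A_N\le C e^T\sqrt{\mu T\epsilon},\tag{20}
$$
*where $C$ is independent of $T$ and $N$.*

*Proof.* The first claim holds for $j=0$. Suppose it holds for $j$. Since $u_{j+1}=u_j$ on $\Omega_j$, we have $P_{j+1}(G\cap\Omega_j)\ge A_j=P_{j+1}(\Omega_j)$. Submodularity of the perimeter then gives $P_{j+1}(G)\ge P_{j+1}(G\cup\Omega_j)\ge A_{j+1}$.

*The energy.* The flux of $u_j$ is $\Phi_j=(1-\theta)\sum_{i<j}\theta^i\mathcal C_i$. By (7), $g_j$ has
$$
\mu_j=\theta^{2j}\mu+2\theta^j\Phi_j.
$$
The function $\theta^j(1-h_j)/u_j$ is $g_j$-harmonic, vanishes on $\Sigma_j$ and tends to $1$. Its flux shows that $\Sigma_j$ has $g_j$-capacity $\theta^{2j}\mathcal C_j+\theta^j\Phi_j$. Lemma 2 therefore gives
$$
\theta^{2j}\mathcal C_j\le\theta^{2j}\mu+\theta^j\Phi_j .\tag{21}
$$
Insert this in $\Phi_{j+1}=\Phi_j+(1-\theta)\theta^j\mathcal C_j$ and use $\theta(2-\theta)\le1$. The result is
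$$
\theta^{j+1}\Phi_{j+1}\le\theta^j\Phi_j+(1-\theta)\theta^{2j+1}\mu .
$$
Summing gives $\theta^j\Phi_j\le\frac12\mu(1-\theta^{2j})$, and hence
$$
\theta^{2j}\mathcal C_j\le\tfrac12\mu\,(1+\theta^{2j}).\tag{22}
$$
By (18), (19) and (22),
$$
\int|\nabla u_N|^2\le(1-\theta^2)\sum_{j<N}\theta^{2j}\mathcal C_j\le\frac\mu2\big(N(1-\theta^2)+1\big)\le\mu\big(T+\tfrac12\big).
$$

*The area.* Let $z=h_{j+1}-h_j\ge0$. By (19), $z_*:=\|\nabla z\|=(\mathcal C_{j+1}-\mathcal C_j)^{1/2}$. On $\Sigma_{j+1}$ we have $z=1-h_j$, so $u_j-u_{j+1}\le\epsilon zu_j$ there. Using also $A_j\le P_j(\Omega_{j+1})$ and $u_{j+1}\ge\theta u_j$, we find
$$
A_j-A_{j+1}\le q\,\theta^{-q}\epsilon\int_{\Sigma_{j+1}}z\,u_{j+1}^q .
$$
Compare $\Omega_{j+1}$ with $\Omega_{j+1}\cup\{z>s\}$. For almost every $s>0$, minimality gives
$$
\int_{\Sigma_{j+1}\cap\{z>s\}}u_{j+1}^q\le\operatorname{Area}\{z=s\}.
$$
Integrating over $s>z_*$ and using the coarea formula, we get
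$$
\int_{\Sigma_{j+1}}z\,u_{j+1}^q\le z_*A+\int_{z>z_*}|\nabla z|\le z_*\Big(A+\operatorname{Vol}\{z>z_*\}^{1/2}\Big).
$$
The Sobolev inequality $\|z\|_{2(n+1)/(n-1)}\le C\|\nabla z\|$ on $(X,g)$ bounds the last volume by a fixed constant. Therefore
$$
A_j-A_{j+1}\le C\epsilon\,(\mathcal C_{j+1}-\mathcal C_j)^{1/2}.\tag{23}
$$
Summing and applying Cauchy–Schwarz gives $A-A_N\le C\epsilon\sqrt{N\mathcal C_N}$. By (22), $\mathcal C_N\le\mu e^{2T}$, which completes the proof. ∎

### 4.2 From energy to entropy

We first record an isoperimetric inequality. Since $\tau\le1$, the cone metric satisfies $g_0\ge\tau^2g_E$ and $d\mathrm{vol}_0=\tau^nd\mathrm{vol}_E$, where $g_E$ is Euclidean. The Euclidean inequality thus shows that a region of volume $V$ in the cone has boundary area at least
$$
\mathcal I(V)=\omega^{\frac1{n+1}}\big((n+1)V\big)^{\frac n{n+1}} .
$$
Apply this to the part of an enclosure $G$ beyond a fixed large sphere, where $g$ is close to $g_0$. Removing the inner part decreases the volume, and increases the boundary area, by at most a fixed amount. So for each $\eta\in(0,1)$ there is $P_\eta$ such that
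$$
\operatorname{Area}(\partial G)\ge P_\eta\quad\Longrightarrow\quad\operatorname{Area}(\partial G)\ge(1-\eta)\,\mathcal I(1+\operatorname{Vol}G).\tag{24}
$$

Fix $\eta$ and a large $T$. By Lemma 3 we can choose $N$ with $A_N\ge(1-\eta)A$. Write
$$
u=u_N,\qquad P(s)=\operatorname{Area}\{u=s\},\qquad V(s)=\operatorname{Vol}\{u\ge s\}.
$$
For almost every $s\in(e^{-T},1)$ the set $\{u>s\}$ is an enclosure, so
$$
P(s)\ge(1-\eta)A\,s^{-q}.
$$
Hence (24) applies for $s<s_\eta$, where $s_\eta\in(0,1)$ does not depend on $T$ or $N$. Take the geometric mean of the two lower bounds on $P(s)$, with weights $1/q$ and $1-1/q=(n+1)/(2n)$:
$$
\frac{P(s)}{\sqrt{1+V(s)}}\ \ge\ (1-\eta)\sqrt{n+1}\;\omega^{\frac1{2n}}A^{\frac1q}\,\frac1s .\tag{25}
$$

Integrate from $s_1=2e^{-T}$ to $s_\eta$. By the coarea formula and Cauchy–Schwarz, as in symmetrization estimates [20],
$$
\Big(\int_{s_1}^{s_\eta}\frac{P(s)\,ds}{\sqrt{1+V(s)}}\Big)^2\le\int|\nabla u|^2\int_{u\ge s_1}\frac{d\mathrm{vol}}{1+V(u)}\le\mu\big(T+\tfrac12\big)\log\big(1+V(s_1)\big).\tag{26}
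$$
The last step uses (20) and the fact that $\{x:V(u(x))\le v\}$ has volume at most $v$.

The Sobolev inequality for $u-e^{-T}$, together with (20), gives
$$
V(s_1)\le C\big(e^{2T}\mu(T+\tfrac12)\big)^{\frac{n+1}{n-1}} .
$$
Combining this with (25) and (26), we obtain
$$
(1-\eta)^2(n+1)\,\omega^{\frac1n}A^{\frac{n-1}n}\Big(T+\log\frac{s_\eta}2\Big)^2\le\mu\big(T+\tfrac12\big)\Big(\frac{2(n+1)}{n-1}\,T+O(\log T)\Big).
$$
Divide by $T^2$, let $T\to\infty$, and then let $\eta\to0$. This gives (6), and hence (5). The metric (3) has $A=2^q\omega\rho_h^n$ and $\mu=2(n-1)\omega\rho_h^{n-1}$, so it gives equality.

### 4.3 Saturation of the bound

Suppose that equality holds in (6).

*The capacity equals $\mu$.* Take one step of the flow and let $\epsilon\to0$. The sets $\Omega_1$ stay in a fixed compact set, and each $L^1$ limit is a least-area enclosure for $g$. As $\Omega_0$ is outermost, the limit is $\Omega_0$. The density estimate for area minimizers then places $\Omega_1$ in arbitrarily small neighbourhoods of $\Omega_0$, so $\mathcal C_1\to\mathcal C_0$. By (23) and (7),
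$$
A_1=A-o(\epsilon),\qquad\mu_1=\mu-2\epsilon(\mu-\mathcal C_0)+O(\epsilon^2).
$$
Applying (6) to $g_1$ gives $\mu\le\mathcal C_0$, so $\mu=\mathcal C_0$ by Lemma 2.

*The spinors are conformally parallel.* The right side of (17) now tends to zero with $\kappa$. So $\Delta y_a\to0$ in $L^1$ on compact sets, up to the boundary, and the limits $|\psi_a|^p$ are harmonic. Their difference vanishes on $\partial X$. Their sum satisfies the Neumann condition, by (13) with $H=0$. Both the difference and the sum tend to $1$ at infinity, and hence $|\psi_a|^p=w_a>0$.

Equality in (16) at $\kappa=0$ forces $\mathcal R\psi_a=0$ and the vanishing of the right side of (15). By the conformal law of the spin connection, the latter says that $\psi_a/|\psi_a|$ is parallel for $\hat g_a=w_a^{4/(n-1)}g$.

*The two metrics have the same Ricci tensor.* Work in a $\hat g_a$-orthonormal frame. By (9), $\mathcal R\psi_a=0$ gives
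$$
F(e_i,e_j)\psi_a=\frac\beta2\lambda_i\lambda_j\,e_i\cdot e_j\cdot\psi_a\qquad(i\ne j).
$$
The total curvature annihilates a parallel section, and the spin curvature satisfies $\sum_je_j\cdot R^{\rm spin}(e_i,e_j)=-\frac12\operatorname{Ric}(e_i)\,\cdot$. It follows that
$$
\operatorname{Ric}(\hat g_a)=\beta\sum_{i\ne j}\lambda_i\lambda_j\,e^i\otimes e^i .\tag{27}
$$
The right side is conformally invariant, so it is the same for $a=1,2$.

*The metric is spherical.* Write $\hat g_2=\zeta^{-2}\hat g_1$, with $\zeta=(w_1/w_2)^{2/(n-1)}$. Equality of the Ricci tensors means, in the metric $\hat g_1$,
$$
\nabla^2\zeta=b\,\hat g_1,\qquad|\nabla\zeta|^2=2b\zeta
$$
for some function $b$. Differentiating the second equation shows that $b$ is constant, and $b>0$ because $\zeta$ is not constant. The function $\zeta$ is proper and has its minimum $1$ exactly on $\partial X$. With $s=\sqrt{2\zeta/b}$ we therefore have
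$$
\hat g_1=ds^2+s^2\gamma',\qquad s\ge s_0=\sqrt{2/b},
$$
for a metric $\gamma'$ on $\partial X$.

This cone is asymptotic to $g_0$. Rescaling shows that $\gamma'$ is isometric to $\tau^2\gamma$ and that $s/\rho\to1$. Finally $w_1^{-1}=1+w_2/w_1=1+(s_0/s)^{n-1}$, so $g$ has the form (3).

If $\beta>0$, the Ricci tensor of the cone has rank $n$ and kernel $\partial_s$. By (27), $\phi$ is then independent of $s$. The numbers $s\lambda_i$, $i\le n$, are thus constant along rays, and they tend to $1/\tau$ by (A3). So $\phi$ is the angular projection. This completes the proof of Theorem 1. ∎

## 5. 4D dS black hole in massive gravity

The bound (2) also survives without symmetry, and here no time symmetry is needed. The argument adds the graviton term to the cosmological area bound of Hayward, Shiromizu and Nakao [21].

**Proposition 4.** *Let $n=2$, $\Lambda=3/\ell^2$ and $0<3a^2=1-\beta\le1$, and let the matter obey the dominant energy condition. Let $\Sigma$ be a closed, connected, oriented marginally outer trapped surface that is stable within a spacelike slice. Suppose that the gradients of $\phi$ span a spacelike plane along $\Sigma$, and that $\phi|_\Sigma$ has nonzero degree. Then*
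$$
\tfrac14\operatorname{Area}(\Sigma)\le\pi a^2\ell^2 .
$$

*Proof.* Let $\Pi$ be the projector onto the plane spanned by the gradients. The field equations are
$$
G_{\mu\nu}+\Lambda g_{\mu\nu}=8\pi T_{\mu\nu}+\beta\lambda_1\lambda_2(\Pi_{\mu\nu}-g_{\mu\nu}).
$$
Let $N$ be the future unit normal of the slice, $\nu$ the outward normal of $\Sigma$ in the slice, and $l=N+\nu$. Stability implies [22]
$$
\int_\Sigma G(N,l)\le2\pi\chi(\Sigma)\le4\pi.
$$
Since $\Pi$ is a nonnegative quadratic form of trace $2$,
$$
1+\Pi(N,l)=\tfrac12\Pi(l,l)+\tfrac12\operatorname{tr}_\Sigma\Pi\ge\sqrt{\det{}_\Sigma\Pi}.
$$
The Jacobian of $\phi|_\Sigma$ has absolute value $\lambda_1\lambda_2\sqrt{\det_\Sigma\Pi}$, and its integral is at least $4\pi$. Hence $\Lambda\operatorname{Area}(\Sigma)+4\pi\beta\le4\pi$, which is the claim. ∎

The spherical solutions approach equality as their event and cosmological horizons merge.

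## 6. Discussion

We have shown that an entropy bound of massive gravity, previously a property of an explicit solution, is a geometrical inequality of the theory. For $\Lambda=0$ and $0\le\beta<1$, the spherical black hole is the unique maximizer of entropy at fixed mass among admissible data, whatever the number of black holes, the Stückelberg field or the matter distribution. For $c_2>0$ the spherical formula keeps the same form, but the inequality is false. An entropy relation for explicit solutions is therefore not enough to decide whether the corresponding bound is universal.

Several cases are not settled here. The restriction $n\le6$ enters only through the smoothness of least-area enclosures, since Lemma 2 holds in all dimensions. The terms with $\Lambda$ and $c_1$ do not have the conformal weight of $R$, so our flow does not treat the cosmological horizon or the AdS black holes of [5]. We have also not addressed their dilaton and Horava-Lifshitz bounds, or a version of Theorem 1 without time symmetry.
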